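\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rmks*}{Remarks}
\numberwithin{equation}{section}
\usepackage{hyperref}

\begin{document}
\title{An elementary proof of the spherical rigidity of expansive curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Risa and Sinestrari proved that a closed embedded solution of an expansive curvature flow which comes out of a point is a family of round spheres. We give a short, self-contained proof of their theorem in its full generality. We compare the solution with a mirror image of itself running at a faster rate, and obtain a contradiction from the first and second derivative tests at a single contact point. Neither the Chow--Gulliver reflection theorem nor any other result from the theory of parabolic equations is used.
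\end{abstract}

\section{Introduction}

This note concerns families of smooth embeddings $\varphi: M\times(T_0,T_1)\to\mathbb{R}^{n+1}$ of a closed $n$-dimensional manifold which solve
\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=\frac{\nu}{F},
\end{equation}
where $\nu$ denotes the outer unit normal and $F$ is a symmetric function of the principal curvatures, positive and increasing in each variable. The model case is the inverse mean curvature flow. Round spheres give solutions which shrink to their centre as time decreases, and Risa and Sinestrari \cite{RS} showed that no other closed embedded solution shrinks to a point backwards in time. Their theorem allows $T_0$ to be finite or infinite and requires no homogeneity or concavity of $F$. For the inverse mean curvature flow, a uniqueness result of this kind for weak solutions goes back to Huisken and Ilmanen \cite[Proposition 7.2]{HI}, and its analogue in hyperbolic space is due to Harvie \cite{Ha2}.

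The proof in \cite{RS} follows Alexandrov's reflection method and has three stages. Given a hyperplane which misses the initial point, a local analysis shows that, shortly after the solution first reaches the hyperplane, the part which has crossed it reflects strictly into the enclosed region. A theorem of Chow and Gulliver \cite{Ch,CG} then propagates this property to later times. Finally, the hyperplane is moved to the initial point by a limit argument. The analytic difficulty lies in the second stage. A hypersurface which crosses a mirror always meets its image there, and the preservation of strict reflection rests on the strong maximum principle and on Hopf's boundary point lemma, see for instance \cite[Lemma 6.1]{BLT}. There are also non-strict versions of the reflection principle, which rely instead on the comparison theorems for viscosity solutions \cite{BEM,CG} or for the weak inverse mean curvature flow \cite{Ha1,Ha2}. We refer to \cite{ChS} for a survey of the method.

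Here we keep the idea of reflecting, but we replace all three stages by one first contact argument. We compare the hypersurface at time $t$ with the mirror image of the hypersurface at time $kt$, for a constant $k>1$ and a suitable origin of time. The factor $k$ has two effects. A contact on the mirror is impossible, since an expanding solution never passes twice through the same point; thus no boundary point lemma is needed. At a first contact away from the mirror, the outer hypersurface would be \emph{strictly} faster than the inner one, which is absurd; thus no strong maximum principle is needed, and the equation never has to be linearized. In addition, the comparison starts before the solution reaches the mirror and involves only one hyperplane, so that the initial local analysis and the final limit both disappear.

Both effects have precedents for the weak inverse mean curvature flow. Harvie \cite[Proposition 1]{Ha1} uses a small time shift to separate a solution from its reflection along the mirror, and then applies the comparison theorem of Huisken and Ilmanen \cite[Theorem 2.2]{HI}. In the proof of the latter, a strict supersolution is produced by multiplying the arrival time by a constant. Our observation is that, for smooth solutions and arbitrary speeds, a single dilation of time serves both purposes and reduces the theorem of \cite{RS} to calculus.

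\section{Solutions coming out of a point are spheres}

We work under the hypotheses of \cite{RS}. The function $F$ is smooth and symmetric on an open, convex, symmetric cone $\Gamma\subset\mathbb{R}^n$ containing $(1,\dots,1)$, and satisfies
\begin{equation}\label{hyp}
F>0,\qquad \frac{\partial F}{\partial\lambda_i}>0\quad\text{on }\Gamma,\qquad i=1,\dots,n.
\end{equation}
Let $\varphi$ be a smooth embedded solution of \eqref{flow}, with $-\infty\le T_0<T_1\le+\infty$. We set $M_t=\varphi(M,t)$ and call $\Omega_t$ the bounded open region enclosed by $M_t$. The principal curvatures of $M_t$, taken with the sign which makes them positive on spheres, are assumed to lie in $\Gamma$, and $F(p,t)$ stands for the value of $F$ on the principal curvatures at $\varphi(p,t)$.

\begin{defin}[\cite{RS}]
The solution comes out of the point $y_\infty\in\mathbb{R}^{n+1}$ if each open ball centred at $y_\infty$ contains $M_t$ for some $t\in(T_0,T_1)$.
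\end{defin}

\begin{rmks*}~
\begin{enumerate}
\item Since $\Gamma$ is convex, integrating \eqref{hyp} along a segment gives
\begin{equation}\label{mono}
F(\lambda)\ge F(\mu)>0\quad\text{if }\lambda,\mu\in\Gamma\text{ and }\lambda_i\ge\mu_i\text{ for all }i.
\end{equation}
We use \eqref{hyp} only through \eqref{mono}. Hence the proof below also covers symmetric functions $F$ which are not differentiable, or are only weakly monotone.
\item The argument takes place on a compact interval of time, so ancient solutions require no separate treatment.
\end{enumerate}
\end{rmks*}

\begin{thm}[Risa--Sinestrari \cite{RS}]\label{main}
Assume \eqref{hyp}. If a smooth, closed, embedded solution of \eqref{flow} comes out of a point, then it is a family of expanding spheres centred at that point.
\end{thm}

Our only tool is the signed distance $d(z,t)$ from $z$ to $M_t$, negative for $z\in\Omega_t$. It is continuous in $(z,t)$, and smooth near its zero set. At $z=\varphi(p,t)$ we have
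\begin{equation}\label{dist}
\nabla d(z,t)=\nu(p,t),\qquad \partial_t d(z,t)=-\frac{1}{F(p,t)},
\end{equation}
where the second identity follows by differentiating $d(\varphi(p,t),t)=0$. In particular, the function $d(z,\cdot)$ has negative derivative wherever it vanishes, and so it stays negative after a zero. This is the familiar fact that the flow is expansive:
\begin{equation}\label{nest}
M_s\subset\Omega_t\qquad\text{for }s<t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let the solution come out of the origin. It suffices to show that $|\varphi(\cdot,t)|$ is constant for each $t$. Indeed, the closed hypersurface $M_t$ is then open and closed in a sphere centred at the origin, hence equal to it, and the radius increases by \eqref{nest}.

Suppose that $|\varphi(\cdot,a)|$ is not constant for some time $a$. By continuity, for a time $b>a$ close to $a$, there are points
\[
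x\in M_a,\qquad y\in M_b,\qquad\text{with }|y|<|x|.
\]
Consider the closed halfspace $H=\{z\,:\,|z-x|\le|z-y|\}$ and the reflection $\sigma$ about $\partial H$, so that $x\in H$ and $\sigma(x)=y$. Since $0\notin H$, some ball centred at the origin is disjoint from $H$. This ball contains $M_{t_0}$, and therefore $\overline{\Omega}_{t_0}$, for some time $t_0$. As it does not contain $x\in M_a$, we have $t_0<a$ by \eqref{nest}. We translate time so that $t_0=0$, and we define
\[
k=\frac ba>1,\qquad f(p,t)=d\big(\sigma(\varphi(p,t)),\,kt\big)\quad\text{on }M\times[0,a].
\]
Thus $f(p,t)$ is the signed distance from $\varphi(p,t)$ to $\sigma(M_{kt})$.

The set
\[
K=\{(p,t)\in M\times[0,a]\,:\,\varphi(p,t)\in H,\ f(p,t)\ge0\}
\]
is compact, and it is nonempty because $x\in M_a\cap H$ and $\sigma(x)\in M_{ka}$. Choose $(p,s)\in K$ with $s$ minimal, and let $z=\varphi(p,s)$. We have $s>0$, since $M_0\cap H=\emptyset$. Moreover $z\notin\partial H$: otherwise \eqref{nest} would give $\sigma(z)=z\in M_s\subset\Omega_{ks}$, that is, $f(p,s)<0$. Therefore $\varphi$ maps a neighbourhood of $(p,s)$ into $H$ and, by minimality, $f<0$ at the points of this neighbourhood with $t<s$. It follows that
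\begin{equation}\label{contact}
f(p,s)=0,\qquad f(\cdot,s)\le0\ \text{ near }p,\qquad \partial_tf(p,s)\ge0.
\end{equation}

By the first relation, $\sigma(z)=\varphi(q,ks)$ for some $q\in M$. Let $\nu$ and $\tilde\nu$ be the outer normals at $z$ of $M_s$ and $\sigma(M_{ks})$ respectively. By \eqref{flow} and \eqref{dist}, the third relation in \eqref{contact} reads
\begin{equation}\label{speed}
\frac{\langle\nu,\tilde\nu\rangle}{F(p,s)}\ \ge\ \frac{k}{F(q,ks)}.
\end{equation}
The second relation says that $M_s$ lies on the inner side of $\sigma(M_{ks})$ near $z$. Hence $\tilde\nu=\pm\nu$, and \eqref{speed} forces $\tilde\nu=\nu$. Writing the two hypersurfaces as graphs over their common tangent plane and comparing Hessians, we see that the principal curvatures of $M_s$ at $z$, listed in increasing order, are no smaller than those of $\sigma(M_{ks})$. Since $\sigma$ is an isometry, \eqref{mono} gives $F(p,s)\ge F(q,ks)>0$. Then \eqref{speed} implies $k\le1$, a contradiction.
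\end{proof}

\end{document}
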